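\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\Large\bf Polyhedral norms on Orlicz sequence spaces:\\
elementary proofs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Leung proved that an Orlicz sequence space $h_M$ has an equivalent
polyhedral norm whenever $M(Kt)/M(t)\to\infty$ as $t\to0$ for some
$K$, and that some $c_0$-saturated $h_M$ with separable dual has no
such norm. We give short proofs of both theorems, starting from the
definition of polyhedrality. The method also shows that $h_M$ fails to
have an equivalent polyhedral norm exactly when there is a sequence
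$t_n\downarrow0$ along which $M(Kt_n)/M(t_n)$ is bounded for every $K$.
\end{abstract}

A real Banach space, or its norm, is called {\em polyhedral} when all
finite dimensional sections of the unit ball are polytopes. A space
that admits an equivalent norm of this kind is {\em isomorphically
polyhedral}. The basic restrictions on such spaces are due to Fonf
\cite{F1,F2}.

\begin{thm}\label{fonf}
{\rm (Fonf)} If $E$ is separable and isomorphically polyhedral, then
$E'$ is separable and $E$ is $c_0$-saturated, that is, $c_0$ embeds
into each of its closed infinite dimensional subspaces.
\end{thm}

Leung \cite{L} showed that the Orlicz sequence space $h_M$ is
isomorphically polyhedral provided that
\begin{equation}\label{leung}
\lim_{t\to0}\frac{M(Kt)}{M(t)}=\infty\quad\text{for some }K<\infty,
\end{equation}
and he used another Orlicz space to disprove the converse of Theorem
\ref{fonf}. Both arguments pass through a characterization of the
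isomorphically polyhedral spaces with a shrinking basis. That
characterization takes two renormings and rests on Fonf's criterion in
terms of countable sets of norming functionals. The sufficiency of
(\ref{leung}) was proved again by Fonf, Pallar\'es, Smith and Troyanski
\cite[Example 18]{FPST}, and by Abrahamsen, Fonf, Smith and Troyanski
\cite[Example 2.1]{AFST}. Their computations with $M$ are short, but
the polyhedral norm is then supplied by the general renorming theorems
of \cite{FPST}, which involve decompositions of the sphere and nets in
the dual ball.

The purpose of this note is to prove Leung's two theorems without any
of these results. Two general propositions, each a few lines long, are
proved in \S 1. In \S 2 we write down a polyhedral unit ball for $h_M$
under the hypothesis (\ref{leung}). The simplification comes from
approximating the Orlicz function, where the earlier proofs truncate
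the vector. The approximants are already piecewise affine, so no
rearrangements, nets or further renormings are needed. In \S 3 we
obtain the counterexample from a gliding hump argument and a function
$M$ given by a single formula. The last section is not needed for
these proofs. It uses the argument of \S 2 to answer the question with
which \cite{L} ends.

Our terminology is that of \cite{LT}. Theorem \ref{fonf} will not be
used. Apart from first principles, we need only two textbook facts,
both in Proposition \ref{sat}.
\begin{itemize}
\item In a space with a basis, every closed infinite dimensional
subspace contains an isomorph of the closed span of a block sequence
\cite[Proposition 1.a.11]{LT}.
\item A space with an unconditional basis and no isomorph of $\ell^1$
has a separable dual \cite[Theorem 1.c.9]{LT}.
\end{itemize}

\section{Two general propositions}

\noindent{\bf Definition\ } A real function $g$ on a Banach space $E$
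is {\em polyhedral} if, on each compact subset of $E$, it agrees with
the maximum of finitely many continuous affine functions.\medskip

Such a function is convex and continuous, as one sees by restricting
it to segments and to convergent sequences. {\em If some polyhedral
function $g$ on $E$ has bounded sublevel sets, then $E$ is
isomorphically polyhedral.} Indeed, for $c>g(0)$ the set
\[ B=\{x: g(x)\le c,\ g(-x)\le c\} \]
is the unit ball of an equivalent norm. If $F$ is a finite dimensional
subspace and $Q\subseteq F$ is a cube containing $B\cap F$, then
$B\cap F$ is cut out of $Q$ by finitely many affine inequalities.

The first proposition is an additive form of a device of Fonf, who
enlarged functionals by factors tending to $1$ in order to make their
supremum locally finite. See \cite[Lemma 3]{FPST} and the proof of
\cite[Theorem 3]{L}.

\begin{pr}\label{sup}
Let $\phi:E\to\R$ be continuous, and let $g_k$ be polyhedral functions
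with $g_k\le\phi+\delta_k$, where $\delta_k\to0$. If $g=\sup_kg_k$
satisfies $g(x)>\phi(x)$ for every $x$, then $g$ is polyhedral.
\end{pr}

\begin{pf}
A compact set $C$ is covered by finitely many of the open sets
$\{g_k>\phi\}$. By continuity, there are $n$ and $\delta>0$ such that
$\max_{k\le n}g_k\ge\phi+\delta$ on $C$. Increase $n$ so that
$\delta_k<\delta$ for all $k>n$. Then $g=\max_{k\le n}g_k$ on $C$.
\end{pf}

The second proposition is needed only for the counterexample. It is
usually deduced from Fonf's theorem that the sphere of a polyhedral
space is covered by faces of codimension one \cite{F2}; see also
\cite{V,DRRS}. We keep the appeal to Baire's theorem which is familiar
from that setting, but dispense with the faces.

\begin{pr}\label{bdry}
{\rm (Fonf)} Let $E$ be a separable polyhedral Banach space. There is a
sequence $(f_k)$ in the unit ball of $E'$ such that each $x\in E$
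satisfies $f_k(x)=\|x\|$ for some $k$.
\end{pr}

\begin{pf}
Take a dense sequence $(d_k)$ in $E$, and choose $f_k$ with
$\|f_k\|\le1$ and $f_k(d_k)=\|d_k\|$. Fix $x$, and consider the closed
set
\[ F=\{y:\|x+y\|=\|x\|+\|y\|\}. \]
For any $z\in E$, the function $s\mapsto\|x+sz\|$ is a maximum of
finitely many affine functions, so it is affine on $[0,1/n]$ for some
$n$. Evaluating it at the midpoint gives $x+z/n\in F$. Thus
$E=\bigcup_nn(F-x)$, and $F$ has an interior point by Baire's theorem.
Hence $d_k=x+y$ for some $k$ and some $y\in F$. Now
$f_k(x)+f_k(y)=\|x\|+\|y\|$, which forces $f_k(x)=\|x\|$.
\end{pf}

\section{Polyhedral Orlicz sequence spaces}

From now on, $M$ is a {\em non-degenerate Orlicz function}: a
continuous convex function on $[0,\infty)$ with $M(0)=0$ and $M(t)>0$
for $t>0$. For a real sequence $x=(x(n))$, put
$\rho(x)=\sum_nM(|x(n)|)$. The space $h_M$ consists of those $x$ for
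which $\rho(Kx)<\infty$ for all $K$, and is normed by
\[ \|x\|=\inf\{\lambda>0:\rho(x/\lambda)\le1\}. \]
Thus $\|x\|\le1$ if and only if $\rho(x)\le1$, and
$\|x\|\le\max\{1,\rho(x)\}$. The unit vectors $(e_n)$ form an
unconditional basis of $h_M$, and the inclusion $h_M\subseteq c_0$ is
continuous.

For $j\in\N$ and $A\subseteq\N$, define
\[ L_j(t)=M(1/j)\max\{jt-1,0\},\qquad
   \phi_A(x)=\sum_n\sup_{j\in A}L_j(|x(n)|), \]
with $\phi_\emptyset=0$. If $jt\ge1$, convexity gives
$M(Kt)\ge jt\,M(K/j)$. Therefore
\begin{equation}\label{line}
L_j(t)\le\frac{M(1/j)}{M(K/j)}\,M(Kt)\qquad(t\ge0,\ K>0).
\end{equation}
The functions $\phi_A$ on $h_M$ have the following properties.
\begin{itemize}
\item[(a)] {\em Each $\phi_A$ is continuous.} It is convex, and
$0\le\phi_A\le\rho$ by (\ref{line}) with $K=1$. So it is finite
everywhere and bounded on the unit ball.

\item[(b)] {\em If $A$ is finite, then $\phi_A$ is polyhedral.} On a
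compact set the coordinates $x(n)$ tend to $0$ uniformly, so all but
finitely many terms of the sum vanish there. Each remaining term is a
finite maximum of continuous affine functions, and hence so is their
sum.

\item[(c)] {\em The sublevel sets of $\phi_\N$ are bounded.} For
$0<t\le2$ there is a $j$ with $2\le jt\le4$, and then
$L_j(t)\ge M(t/4)$. If $\phi_\N(x)\le M(1)$, then $|x(n)|\le2$ for all
$n$ (use $L_1$), so $\rho(x/4)\le\phi_\N(x)\le M(1)$. Thus
$\{\phi_\N\le M(1)\}$ is bounded. By convexity, every sublevel set lies
in a multiple of this one.
\end{itemize}
Finally, given $A$ and $K$, put
$A_k=\{j\in A:M(K/j)\le k^2M(1/j)\}$ for $k\in\N$. Applying
(\ref{line}) to the indices in $A\setminus A_k$, we get
\begin{equation}\label{key}
\phi_{A_k}(x)\le\phi_A(x)\le\phi_{A_k}(x)+k^{-2}\rho(Kx).
\end{equation}
The idea of bounding an error by a small multiple of $\rho(Kx)$ comes
from the proof of \cite[Theorem 4]{L}, and is also used in
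\cite{FPST,AFST}.

\begin{thm}\label{ip}
{\rm (Leung)} If $\lim_{t\to0}M(Kt)/M(t)=\infty$ for some $K<\infty$,
then $h_M$ is isomorphically polyhedral.
\end{thm}

\begin{pf}
Take $A=\N$. By hypothesis each $A_k$ is finite, so
$g_k=\phi_{A_k}+1/k$ is polyhedral by (b). By (\ref{key}), we have
$g_k\le\phi_\N+1/k$, and $g_k(x)>\phi_\N(x)$ as soon as $k>\rho(Kx)$.
Hence $\sup_kg_k$ is polyhedral, by (a) and Proposition \ref{sup}. Its
sublevel sets are bounded by (c).
\end{pf}

\section{The counterexample}

The obstruction to polyhedrality is \cite[Theorem 5]{L}. We follow
Leung in building a vector greedily, with coordinates taken from the
sequence $(t_n)$ below. Here the construction is carried out in the
given polyhedral norm, and the basis need not be monotone or shrinking.

\begin{thm}\label{not}
{\rm (Leung)} The space $h_M$ is not isomorphically polyhedral if some
sequence of positive numbers $t_n\downarrow0$ satisfies
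\begin{equation}\label{bad}
\sup_n\frac{M(Kt_n)}{M(t_n)}<\infty\quad\text{for all }K<\infty.
\end{equation}
\end{thm}

\begin{pf}
We may assume that all $t_n\le1$. Suppose that
$\tn{\cdot}\ge\|\cdot\|$ is an equivalent polyhedral norm, and let
$(f_k)$ be given by Proposition \ref{bdry} for this norm. For each
$j$, the sequence $(f_1(e_n),\dots,f_j(e_n))_n$ is bounded in $\R^j$,
so it has a convergent subsequence. We can therefore choose
$p_1<q_1<p_2<q_2<\cdots$ so that the vectors $u_j=e_{p_j}-e_{q_j}$
satisfy
\[ |f_k(u_j)|\le2^{-j}\qquad(k\le j). \]

Starting from $x_0=0$ and $m_0=0$, we construct finite combinations
$x_k$ of the $u_j$ with $\tn{x_k}<1$. Given $x_{k-1}$, choose an
integer $m_k>m_{k-1}$ so large that
\[ x_{k-1}\in\operatorname{span}\{u_1,\dots,u_{m_k}\}
   \quad\text{and}\quad\tn{x_{k-1}}+2^{-m_k}<1. \]
Choose $t\in\{t_n\}$ with $t\sup_j\tn{u_j}<1/k$. Add the vectors
$tu_{m_k+1},tu_{m_k+2},\dots$ to $x_{k-1}$ one at a time, and stop just
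before the norm $\tn{\cdot}$ first becomes at least $1$. This must
happen, since each addition increases $\rho$ by $2M(t)$. The resulting
vector $x_k$, which may equal $x_{k-1}$, satisfies
$1-1/k<\tn{x_k}<1$.

Let $x$ be the coordinatewise limit of $(x_k)$. Then $\rho(x)\le1$,
and every nonzero coordinate of $x$ has the form $\pm t_n$. By
(\ref{bad}), $\rho(Kx)<\infty$ for all $K$, so $x\in h_M$. Since
$x_{k-1}$ is the restriction of $x$ to the first $q_{m_k}$
coordinates, $x_k\to x$ in norm and $\tn{x}=1$. But $m_k\ge k$, so
\[ f_k(x)\le\tn{x_{k-1}}+\sum_{j>m_k}2^{-j}<1 \]
for every $k$. This contradicts the choice of $(f_k)$.
\end{pf}

We next need a test for $c_0$-saturation. The following one is a case
of \cite[Proposition 6]{L}, which is derived there from the structure
theory of subspaces of Orlicz spaces. A pigeonhole argument suffices.

\begin{pr}\label{sat}
Suppose that for each $\ep>0$ there is an $m\in\N$ such that
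$M(2^{-m}t)\le\ep^mM(t)$ for all $t\ge0$. Then $h_M$ is
$c_0$-saturated and has a separable dual.
\end{pr}

\begin{pf}
Observe that a block sequence $(v_i)$ with $\inf_i\|v_i\|>0$ and
$\sum_i\rho(v_i)<\infty$ is equivalent to the unit vector basis of
$c_0$. Indeed, for finitely many scalars with $\max_i|a_i|=1$,
\[ \inf_i\|v_i\|\le\Bigl\|\sum_ia_iv_i\Bigr\|
   \le\max\Bigl\{1,\sum_i\rho(v_i)\Bigr\}. \]
If $h_M$ is not $c_0$-saturated, then the closed span $Y$ of some
normalized block sequence $(y_i)$ contains no isomorph of $c_0$. Fix
$\ep>0$ and the corresponding $m$. Since
$\rho(2^{-m}y_i)\le\ep^m\rho(y_i)$, one of the vectors
$y_i,y_i/2,\dots,y_i/2^{m-1}$, call it $w_i$, satisfies
$\rho(w_i/2)\le\ep\rho(w_i)$. As $\|w_i\|\ge2^{-m}$, the observation
gives $\sum_i\rho(w_i)=\infty$. Also $\rho(w_i)\le1$. So there are
finite sums $w$ of distinct $w_i$, supported arbitrarily far out, with
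$1<\rho(w)\le2$. For these, $v=w/2$ satisfies $\|v\|>1/2$ and
$\rho(v)\le2\ep$. Taking $\ep=2^{-1},2^{-2},\dots$ in turn produces a
block sequence in $Y$ to which the observation applies, a
contradiction.

Being $c_0$-saturated, $h_M$ contains no isomorph of $\ell^1$. Its
basis is unconditional, so its dual is separable.
\end{pf}

It is convenient to specify $M$ on a logarithmic scale. Given a
locally integrable function $d\ge0$ on $\R$, define $p$ and $M$ by
\begin{equation}\label{M}
\log_2p(2^u)=\int_0^ud,\qquad M(t)=\int_0^tp.
\end{equation}
Since $p$ is positive and non-decreasing on $(0,\infty)$, $M$ is a
non-degenerate Orlicz function, and $(t/2)p(t/2)\le M(t)\le tp(t)$. It
follows that for $u\in\R$ and $m\in\N$,
\begin{equation}\label{ratio}
\int_u^{u+m-1}d\ \le\ \log_2\frac{M(2^{u+m})}{M(2^u)}
\ \le\ m+1+\int_{u-1}^{u+m}d.
\end{equation}
So we want $d$ to be large on average, yet controlled near a sparse
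sequence of points. The same principle underlies the recursive choice
of slopes in \cite[Theorem 8]{L}.

\begin{thm}\label{ex}
{\rm (Leung)} Some Orlicz sequence space $h_M$ is $c_0$-saturated and
has a separable dual, but is not isomorphically polyhedral.
\end{thm}

\begin{pf}
Let $d(u)$ be the distance from $u$ to $S=\{-n^2:n\in\N\}$, and define
$M$ by (\ref{M}). For $t_n=2^{1-n^2}$, inequality (\ref{ratio}) gives
\[ \log_2\frac{M(2^mt_n)}{M(t_n)}\le m+1+\frac{(m+1)^2}{2}. \]
By Theorem \ref{not}, $h_M$ is not isomorphically polyhedral.

An interval $I$ of length $m\in\N$ contains at most $\sqrt m+1$ points
of $S$, and these cut it into at most $3\sqrt m$ pieces. The integral
of $d$ over a piece of length $l$ is at least $l^2/4$. By the
Cauchy--Schwarz inequality, $\int_Id\ge m^{3/2}/12$. Thus
$p(2^{-m}t)\le\ep_m^mp(t)$ for all $t>0$, where
$\ep_m=2^{-\sqrt m/12}\to0$. Integration gives
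$M(2^{-m}t)\le\ep_m^mM(t)$, and Proposition \ref{sat} applies.
\end{pf}

\section{A characterization}

Leung asked which functions $M$ make $h_M$ isomorphically polyhedral,
and suggested that (\ref{leung}) is the answer. H\'ajek and Johanis
\cite{HJ} went beyond (\ref{leung}) by using different constants $K$
on different ranges of $t$. They obtained bump functions depending
locally on finitely many coordinates, and left the existence of a
polyhedral norm open. Letting $K$ vary in the proof of Theorem
\ref{ip} yields the converse of Theorem \ref{not}. We know of no
earlier proof of this converse.

\begin{thm}\label{char}
The space $h_M$ is isomorphically polyhedral if and only if no
sequence of positive numbers $t_n\downarrow0$ satisfies
{\rm (\ref{bad})}.
\end{thm}

\begin{pf}
One implication is Theorem \ref{not}. For the other, call
$A\subseteq\N$ {\em good} if for each $\ep>0$ there is a polyhedral
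function $g$ with $\phi_A\le g\le\phi_A+\ep$. Finite sets are good by
(b).

\smallskip
\noindent\underline{Claim}\hspace{1em} If, for some $K$, all the sets
$A_k$ in (\ref{key}) are good, then $A$ is good.

\noindent Choose polyhedral functions $g_k$ with
$\phi_{A_k}+1/k\le g_k\le\phi_{A_k}+2/k$. By (\ref{key}), we have
$g_k\le\phi_A+2/k$, and $g_k(x)>\phi_A(x)$ whenever $k>\rho(Kx)$. By
Proposition \ref{sup}, $\sup_{k\ge m}g_k$ is polyhedral for each $m$.
It lies between $\phi_A$ and $\phi_A+2/m$, which proves the Claim.

\smallskip
Suppose that $h_M$ is not isomorphically polyhedral. By (c), $\N$ is
not good. Using the Claim with $K=1,2,\dots$ in succession, we obtain
sets $B_1\supseteq B_2\supseteq\cdots$, none of them good, such that
$M(K/j)/M(1/j)$ is bounded for $j\in B_K$. These sets are infinite, so
we can pick $j_1<j_2<\cdots$ with $j_n\in B_n$. Then $t_n=1/j_n$
satisfies (\ref{bad}).
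\end{pf}

\noindent{\bf Remark\ } Condition (\ref{leung}) is not necessary for
$h_M$ to be isomorphically polyhedral. Let $(k_n)$ be a sequence in
$\N$ taking every value infinitely often. Moving left from $0$, divide
$(-\infty,0]$ into consecutive intervals $I_1,J_1,I_2,J_2,\dots$, where
$I_n$ has length $k_n$ and $J_n$ has length $1$. Put $d=k_n$ on $I_n$,
$d=n$ on $J_n$ and $d=1$ on $(0,\infty)$, and define $M$ by (\ref{M}).
The upper bound in (\ref{ratio}), applied on the intervals $I_n$ of
length $m+1$, shows that $\liminf_{t\to0}M(2^mt)/M(t)<\infty$ for
every $m$. So (\ref{leung}) fails.

Suppose that $t_i=2^{u_i}\downarrow0$ satisfies (\ref{bad}). By the
lower bound in (\ref{ratio}), $\sup_i\int_{u_i}^{u_i+l}d<\infty$ for
every $l\in\N$. Fix $l\ge3$. Since $u_i\to-\infty$, the interval
$[u_i,u_i+l]$ contains no $J_n$ when $i$ is large. Then
$(u_i+1,u_i+l-1)$ lies in a single $I_n$, and $k_n\ge l-2$. Hence
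$\int_{u_i}^{u_i+2}d\ge l-2$ for large $i$. As $l\ge3$ was arbitrary,
this contradicts the boundedness of these integrals. By Theorem
\ref{char}, $h_M$ is isomorphically polyhedral.

\end{document}
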